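\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}

\def\BZ{{\mathbb Z}}
\def\BQ{{\mathbb Q}}
\def\BF{{\mathbb F}}
\def\fm{\mathfrak{m}}
\def\ov{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\cost}{c}
\newcommand{\ark}{\widetilde{\rk}}
\newcommand{\asr}{\widetilde{\sr}}
\newcommand{\acost}{\widetilde{\cost}}
\newcommand{\un}[1]{\langle #1\rangle}

\title{Tensors, truncated rings, and the exponent of matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

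\begin{abstract}
We show that asymptotic rank, asymptotic subrank and asymptotic restriction
of tensors over an Artinian local ring are determined by reduction to the
residue field. In particular, the exponent of matrix multiplication over
$\BZ/p^k$ equals the exponent over $\BF_p$ for every $k$. This remains true
for $n\times n$ matrices when $k=o(\log n)$.

We then pass to characteristic zero. The exponent over $\BZ_{(p)}$ is the
larger of two numbers: the exponent over $\BF_p$, and the exponent of rational
algorithms whose denominators have $p$-part $n^{o(1)}$. The exponent over
$\BZ$ is the supremum of these local exponents. We do not decide whether the
exponent of a field depends on its characteristic.
\end{abstract}

\maketitle

\section{Introduction}

This article is about bilinear algorithms with coefficients in a ring such as
$\BZ/p^k$. A bilinear algorithm is a decomposition of a tensor into tensors of
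rank one. The exponent $\omega(R)$ measures the length of the shortest such
decompositions for large matrix products over a commutative ring $R$. We
consider the problem of lifting algorithms from the residue field of a
truncated ring (see Theorem~\ref{thm:main} and Corollary~\ref{cor:growing}).
We also treat the opposite problem of extracting independent products from a
tensor (see Theorem~\ref{thm:subrank}). Finally, we combine algorithms modulo
$p$ with rational algorithms to obtain integral ones (see
Theorem~\ref{thm:local}).

A.~Sch\"onhage in \cite{Sc} proved that the exponent of a field depends at
most on its characteristic. Hence $\omega(R)=\omega(\BF_p)$ for every ring $R$
containing $\BF_p$, for example $R=\BF_p[t]/(t^k)$. This says nothing about
$\BZ/p^k$, which contains no field when $k\ge2$.

The gap is visible in computer searches, which are often run modulo $2$ and
followed by an attempt to lift the coefficients \cite{HKS,KM}. A.~Fawzi et al.\
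in \cite{F} multiplied $4\times4$ matrices over $\BF_2$ with $47$ products.
M.~Kauers and J.~Moosbauer in \cite{KM} found more schemes of that length and
did not succeed in lifting them. For general tensors, the rank can jump from
$n$ to $n^2/6$ between $\BF_p$ and $\BZ/p^2$ (see Example~\ref{ex:jump}).
This leads to the following question.

\begin{question}\label{q:main}
Is $\omega(\BZ/p^k)=\omega(\BF_p)$ for all $k$? More generally, is the
asymptotic rank of every tensor over $\BZ/p^k$ equal to that of its reduction
modulo $p$?
\end{question}

The closest earlier work is that of D.~Bini \cite{Bi}. He showed that a
decomposition over $F[t]$ which is correct to leading order in $t$ gives exact
decompositions of all tensor powers, with polynomial overhead. V.~Strassen in
\cite{St} developed this into the theory of asymptotic restriction. The idea
of making an error negligible by taking tensor powers is theirs. Their
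argument extracts the coefficient of a power of $t$, and this operation has no
linear analogue for powers of $p$. We instead compute the surviving error
terms separately.

There is a second way to compare fields with rings. An algorithm over $\BZ$
works over every field, and one would like a converse.

\begin{problem}\label{prob:Z}
Express $\omega(\BZ)$ in terms of algorithms over fields.
\end{problem}

We answer Question~\ref{q:main} completely, but Problem~\ref{prob:Z} only in
part, because our formula restricts the denominators of the rational
algorithms. In particular, we do not prove that $\omega(\BZ)$ is the supremum
of the exponents of fields. We do not settle the larger problem of whether the
exponent depends on the characteristic, and we obtain no new numerical bound
for it. The proofs are elementary. We have not found these statements in the
literature, although the case of fixed $k$ may be known to experts.

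In Section~\ref{sec:prelim}, we fix notation. In Section~\ref{sec:lifting}, we
answer Question~\ref{q:main} positively, first for rings of fixed length and
then for lengths growing with the size of the matrices. In
Section~\ref{sec:subrank}, we prove the corresponding result for asymptotic
subrank. In Section~\ref{sec:integers}, we turn to Problem~\ref{prob:Z}.

\section{Preliminaries}\label{sec:prelim}

All rings are commutative with $1\ne0$. A \emph{tensor} over $R$ of format
$a\times b\times c$ is an element of $R^a\otimes R^b\otimes R^c$. We write
$\oplus$ for the direct sum and $\otimes$ for the Kronecker product of
tensors. The \emph{unit tensor} of size $u\ge0$ is
$\un{u}=\sum_{i=1}^u e_i\otimes e_i\otimes e_i$, so that $\un{u}\otimes T$ is
the direct sum of $u$ copies of $T$. We put $T^{\otimes0}=\un1$.

\begin{definition}
We write $T\ge S$, and call $S$ a \emph{restriction} of $T$, if
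$S=(\alpha\otimes\beta\otimes\gamma)T$ for some $R$-linear maps
$\alpha,\beta,\gamma$. Define
\begin{align*}
\rk_R(T)&=\min\{u:\un{u}\ge T\},&
\ark_R(T)&=\inf_{N\ge1}\rk_R(T^{\otimes N})^{1/N},\\
\sr_R(T)&=\max\{u:T\ge\un{u}\},&
\asr_R(T)&=\sup_{N\ge1}\sr_R(T^{\otimes N})^{1/N}.
\end{align*}
These are the \emph{rank} and the \emph{subrank} of $T$, and their
\emph{asymptotic} versions. When $T\ge\un1$, define also
\[
\cost_R(T,S)=\min\{u:\un{u}\otimes T\ge S\},\qquad
\acost_R(T,S)=\inf_{N\ge1}\cost_R(T^{\otimes N},S^{\otimes N})^{1/N}.
\]
We call $S$ an \emph{asymptotic restriction} of $T$ if $\acost_R(T,S)\le1$.
\end{definition}

\noindent Note that $\ark_R(S)=\acost_R(\un1,S)$. By submultiplicativity, both
infima are limits.

\begin{remark}\label{rem:basic}
The following properties are immediate from the definitions.
\begin{enumerate}
\item Restriction is compatible with $\oplus$, with $\otimes$, and with ring
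homomorphisms.
\item If $S_1$ and $S_2$ have the same format, then $S_1\oplus S_2\ge S_1+S_2$.
\item A tensor of format $a\times b\times c$ has rank at most $ab$.
\item The rank over $R_1\times R_2$ is the larger of the ranks over $R_1$ and
$R_2$.
\item If some coordinate of $T$ is a unit, then $T\ge\un1$.
\end{enumerate}
\end{remark}

Let $M_n$ be the tensor of the product of two $n\times n$ matrices. It has
format $n^2\times n^2\times n^2$. We have $M_n\otimes M_{n'}\cong M_{nn'}$,
and $M_n\ge M_{n'}$ when $n\ge n'$. Reduction to a residue field shows that
$\rk_R(M_n)\ge n^2$.

\begin{definition}
The \emph{exponent of matrix multiplication} over $R$ is
\[
\omega(R)=\inf_{n\ge2}\log_n\rk_R(M_n).
\]
\end{definition}

\noindent For $d,n\ge2$ we have $M_n^{\otimes t}\ge M_d^{\otimes L}$ with
$L=\lfloor t\log_d n\rfloor$. Letting $t\to\infty$, we see that
$\ark_R(M_d)=d^{\omega(R)}$ for every $d\ge2$.

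\begin{fact}[{\cite{Sc}; see also \cite[Chapter 15]{BCS}}]\label{fact:fields}
If $F\subset F'$ are fields, then $\omega(F)=\omega(F')$.
\end{fact}

When the ring varies with the size of the matrices, we count all ring
operations. For this we use the method of F.~Yates \cite{Y}.

\begin{lemma}\label{lem:yates}
Let $T_1,\dots,T_N$ have format $a\times a\times a$, and suppose that $T_i$ is
given as a sum of $r_i\ge a$ tensors of rank at most one. Then the bilinear
map of $T_1\otimes\cdots\otimes T_N$ can be evaluated with at most
$(6Na+1)r_1\cdots r_N$ ring operations.
\end{lemma}
\begin{proof}
Put $P=r_1\cdots r_N$. We apply a linear map to each of the two inputs, form
$P$ products, and apply a third linear map. Each of these maps is a Kronecker
product of $N$ matrices of size $r_i\times a$ or $a\times r_i$. Apply the $N$
factors one at a time. All intermediate vectors have length at most $P$, so
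each of the $3N$ steps costs at most $2aP$ operations.
\end{proof}

\section{Lifting}\label{sec:lifting}

For a local ring $(R,\fm)$ with residue field $\kappa$, we denote by $\ov T$
the reduction of a tensor $T$ modulo $\fm$.

\begin{lemma}\label{lem:lift}
Let $(R,\fm)$ be a local ring with $\fm^k=0$. Let $T$ and $S$ be tensors over
$R$ with $\ov T\ne0$ and $\ov T\ge\ov S$. Then there is an integer $e$ such
that for every $N\ge1$,
\[
\un{B_N}\otimes T^{\otimes N}\ge S^{\otimes N},\qquad\text{where }\
B_N=\sum_{j=0}^{k-1}\binom Nj e^j .
\]
\end{lemma}
\begin{proof}
Lift to $R$ the three linear maps which carry $\ov T$ to $\ov S$, and apply
them to $T$. This gives a tensor $S_0$ with $T\ge S_0$ such that $E:=S-S_0$
has all its coordinates in $\fm$. Put $e=\max\{1,\rk_R(E)\}$.

For $J\subset\{1,\dots,N\}$, let $U_J$ be the Kronecker product with the
factor $E$ in the positions of $J$ and the factor $S_0$ elsewhere. The
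coordinates of $U_J$ lie in $\fm^{|J|}$, so $U_J=0$ when $|J|\ge k$. Hence
\begin{equation}\label{eq:expand}
S^{\otimes N}=\sum_{|J|<k}U_J .
\end{equation}
Since $\ov T\ne0$, we have $T\ge\un1$, and so
\[
\un{e^{|J|}}\otimes T^{\otimes N}\ge
\un{e^{|J|}}\otimes T^{\otimes(N-|J|)}\ge U_J .
\]
Take the direct sum over $|J|<k$ and use Remark~\ref{rem:basic}(2).
\end{proof}

\subsection{Fixed length}

\begin{theorem}\label{thm:main}
Let $R$ be an Artinian local ring with residue field $\kappa$. Let $T$ and $S$
be tensors over $R$ with $\ov T\neq0$. Then
\[
\acost_R(T,S)=\acost_\kappa(\ov T,\ov S).
\]
In particular, $\ark_R(S)=\ark_\kappa(\ov S)$, and $S$ is an asymptotic
restriction of $T$ if and only if $\ov S$ is an asymptotic restriction of
$\ov T$.
\end{theorem}
\begin{proof}
Reduction modulo $\fm$ gives the inequality $\ge$. For the converse, choose
$k$ with $\fm^k=0$. Fix $L\ge1$ and put
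$u=\cost_\kappa(\ov T^{\otimes L},\ov S^{\otimes L})$. It is enough to show
that $\acost_R(T,S)\le u^{1/L}$.

If $u=0$, then $\ov S=0$. Hence $S^{\otimes k}=0$ and $\acost_R(T,S)=0$.
If $u\ge1$, apply Lemma~\ref{lem:lift} to $\un u\otimes T^{\otimes L}$ and
$S^{\otimes L}$. We obtain
\[
\cost_R(T^{\otimes LN},S^{\otimes LN})\le B_N\,u^N
\]
for all $N$, where $B_N$ is a polynomial in $N$. Take the $LN$-th root and let
$N\to\infty$.
\end{proof}

\begin{corollary}\label{cor:omega}
For every prime $p$ and every $k\ge1$, we have
$\omega(\BZ/p^k)=\omega(\BF_p)$. More generally, if $R$ is a ring of
characteristic $m>0$, then
\[
\omega(R)=\max_{p\mid m}\omega(\BF_p).
\]
\end{corollary}
\begin{proof}
The first assertion is Theorem~\ref{thm:main} for $S=M_2$. By the Chinese
remainder theorem and Remark~\ref{rem:basic}(4), it gives the second assertion
for $\BZ/m$. The homomorphism $\BZ/m\to R$ then gives the inequality $\le$.

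If $p\mid m$, then $p$ is not a unit of $R$, since $m/p\ne0$ in $R$. So $R$
has a residue field $F$ of characteristic $p$. By Fact~\ref{fact:fields},
$\omega(R)\ge\omega(F)=\omega(\BF_p)$.
\end{proof}

Theorem~\ref{thm:main} is far from true for the rank itself.

\begin{example}\label{ex:jump}
The tensor $\un n$ over $\BF_p$ has $p^{n^3}$ lifts to $\BZ/p^2$. At most
$p^{6nr}$ tensors of this format over $\BZ/p^2$ have rank at most $r$. Hence
some lift has rank at least $n^2/6$. By Theorem~\ref{thm:main}, every lift has
asymptotic rank $n$.
\end{example}

The overhead in Lemma~\ref{lem:lift} is attained.

\begin{example}\label{ex:sharp}
Let $R=\BZ/p^k$ with $k\ge2$, and let $S=\un1\oplus p\un1$. We have
$\ov{\un1}\ge\ov S$, and we can take $e=1$. The tensor $S^{\otimes N}$ is
diagonal, and $p^j$ occurs $\binom Nj$ times on its diagonal. The span of its
slices is therefore a direct sum of $\sum_{j<k}\binom Nj$ nonzero cyclic
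modules. For a tensor of rank $r$, this span lies in a module with $r$
generators, and so has at most $r$ generators itself. Thus
\[
\rk_R(S^{\otimes N})=\sum_{j<k}\binom Nj .
\]
This is exponential in $N$ as soon as $k$ is proportional to $N$.
\end{example}

\subsection{Growing length}

We now make the dependence on $k$ explicit for matrix multiplication. The
modulus does not have to be prime.

\begin{theorem}\label{thm:growing}
Let $m,d\ge2$ and $r=\rk_{\BZ/m}(M_d)$. Let $N,k\ge1$ and $0<y\le1$. Then two
$d^N\times d^N$ matrices over $\BZ/m^k$ can be multiplied with at most
\[
8Nd^2\,y^{1-k}(r+d^4y)^N
\]
operations of $\BZ/m^k$.
\end{theorem}
\begin{proof}
Lift a decomposition of length $r$ to $\BZ$. This gives $M_d=S_0+E$, where
$S_0$ has a decomposition of length $r\ge d^2$ and $E$ is divisible by $m$.
By Remark~\ref{rem:basic}(3), $E$ has a decomposition of length $d^4$.

The expansion \eqref{eq:expand} holds modulo $m^k$, with $S=M_d$. The term
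$U_J$ has a decomposition of length $P_J=r^{N-|J|}d^{4|J|}$. By
Lemma~\ref{lem:yates}, evaluating it costs at most $(6Nd^2+1)P_J$ operations.
Adding the result to the output costs $d^{2N}\le P_J$ more. Finally,
\[
\sum_{|J|<k}P_J\le y^{1-k}\sum_{j=0}^{N}\binom Nj r^{N-j}(d^4y)^j
=y^{1-k}(r+d^4y)^N. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:growing}
For every prime $p$ and every $\epsilon>0$, there is $\delta>0$ with the
following property. Whenever $1\le k\le\delta\log_2n$, two $n\times n$
matrices over $\BZ/p^k$ can be multiplied with
$O(n^{\omega(\BF_p)+\epsilon})$ ring operations. The implied constant depends
only on $p$ and $\epsilon$.
\end{corollary}
\begin{proof}
Write $\omega=\omega(\BF_p)$. Choose $d$ with
$r=\rk_{\BF_p}(M_d)\le d^{\omega+\epsilon/4}$. Next choose $0<y<1$ with
$r+d^4y\le d^{\omega+\epsilon/2}$, and $\delta>0$ with
$y^{-\delta}\le2^{\epsilon/4}$. Then $y^{1-k}\le n^{\epsilon/4}$. Pad the
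matrices with zeros and apply Theorem~\ref{thm:growing} with
$N=\lceil\log_dn\rceil$. The cost is $O(n^{\omega+3\epsilon/4}\log n)$.
\end{proof}

If the modulus is large compared with the size of the base algorithm, the
precision suffices for an exact integer product.

\begin{corollary}\label{cor:integer}
Fix $m,d\ge2$ and let $r=\rk_{\BZ/m}(M_d)$. The product over $\BZ$ of two
$n\times n$ matrices with entries in $\{0,1\}$ is computed by Boolean circuits
of size
\[
O\big(n^{\log_d(2r)+2\log_m d}(\log n)^3\big).
\]
\end{corollary}
\begin{proof}
Put $\eta=\log_md$, $N=\lceil\log_dn\rceil$ and $k=\lfloor\eta N\rfloor+1$.
Then $m^k>d^N\ge n$, so the product is determined by its reduction modulo
$m^k$. Apply Theorem~\ref{thm:growing} with $y=d^{-2}$. We have
$r+d^4y\le2r$ and $y^{1-k}\le d^{2\eta N}$. Each ring operation involves
integers of $O(\log n)$ bits, and so needs $O((\log n)^2)$ gates.
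\end{proof}

\section{Subrank}\label{sec:subrank}

Lemma~\ref{lem:lift} uses polynomially many copies of $T^{\otimes N}$, while
the definition of subrank allows only one. We produce the extra copies from
$T$ itself. This requires one exact lifting.

\begin{lemma}\label{lem:two}
Let $(R,\fm)$ be an Artinian local ring. If $\ov T\ge\un2$, then $T\ge\un2$.
\end{lemma}
\begin{proof}
By lifting three linear maps, we obtain $T\ge U$ with $U\equiv\un2$ modulo
$\fm$. Suppose that $U\equiv\un2$ modulo $\fm^j$ for some $j\ge1$.

In each basis tensor of format $2\times2\times2$, at least two of the three
indices agree. Such a basis tensor is obtained from $\un2$ by applying a
matrix unit to a single factor. Hence there are $2\times2$ matrices $X,Y,Z$
with entries in $\fm^j$ such that
\[
U=\un2+(X\otimes1\otimes1+1\otimes Y\otimes1+1\otimes1\otimes Z)\un2 .
\]
The restriction $\big((1-X)\otimes(1-Y)\otimes(1-Z)\big)U$ is congruent to
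$\un2$ modulo $\fm^{2j}$. Since $\fm$ is nilpotent, we reach $\un2$ after
finitely many steps.
\end{proof}

\begin{theorem}\label{thm:subrank}
Let $R$ be an Artinian local ring with residue field $\kappa$. For every
tensor $T$ over $R$, we have $\asr_R(T)=\asr_\kappa(\ov T)$.
\end{theorem}
\begin{proof}
Reduction gives the inequality $\le$, which settles the case $\ov T=0$.
Suppose that $\ov T\ne0$. Then $T\ge\un1$, so we may assume that
$\asr_\kappa(\ov T)>1$. By Lemma~\ref{lem:two}, there is $s$ with
$T^{\otimes s}\ge\un2$.

Fix $L\ge1$ and put $q=\sr_\kappa(\ov T^{\otimes L})$. By
Lemma~\ref{lem:lift}, there is a polynomial $B_N$ in $N$ such that
$\un{B_N}\otimes T^{\otimes LN}\ge\un{q^N}$ for all $N$. Therefore
\[
T^{\otimes(LN+s\lceil\log_2B_N\rceil)}\ge\un{q^N}.
\]
Letting $N\to\infty$ gives $\asr_R(T)\ge q^{1/L}$. Now take the supremum over
$L$.
\end{proof}

\section{The exponent over the integers}\label{sec:integers}

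In characteristic zero, the error terms in \eqref{eq:expand} never vanish.
However, a term with many errors is divisible by a high power of $p$. That
power can be spent on clearing the denominators of a rational algorithm.

\begin{lemma}\label{lem:patch}
Let $R$ be a ring and $\pi\in R$. Suppose that $T=S+\pi E$, and let $C,L\ge1$.
Put
\[
r=\rk_R(S),\qquad e=\rk_R(E),\qquad\rho=\rk_R(\pi^CT^{\otimes L}).
\]
Then for every $y>0$,
\[
\ark_R(T)\le X:=\max\big\{r+ey,\ (\rho y^{-C})^{1/L}\big\}.
\]
\end{lemma}
\begin{proof}
We may assume that $T\ne0$, so that $X>0$. For $N\ge0$ and $0\le i\le C$, put
$a_N(i)=\rk_R(\pi^iT^{\otimes N})$. Expanding the first factor of
$T^{\otimes N}$, or separating its first $L$ factors, gives
\begin{align*}
a_N(i)&\le r\,a_{N-1}(i)+e\,a_{N-1}(i+1) &&(N\ge1,\ i<C),\\
a_N(C)&\le\rho\,a_{N-L}(0) &&(N\ge L).
\end{align*}
Choose $K$ such that $a_N(i)\le KX^Ny^i$ for all $N<L$ and all $i$. We show by
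induction on $N$ that this bound always holds. Let $N\ge L$. For $i<C$,
\[
a_N(i)\le KX^{N-1}y^i(r+ey)\le KX^Ny^i .
\]
For $i=C$, we have $a_N(C)\le\rho KX^{N-L}\le KX^Ny^C$. In particular,
$\rk_R(T^{\otimes N})\le KX^N$ for all $N$.
\end{proof}

\begin{definition}\label{def:denominators}
Let $p$ be a prime. We denote by $\omega^{(p)}(\BQ)$ the infimum of the real
numbers $\tau$ with the following property. For every $\eta>0$, there are
integers $n\ge2$ and $c\ge0$ such that
\[
p^c\le n^\eta\qquad\text{and}\qquad\rk_{\BZ_{(p)}}(p^cM_n)\le n^\tau .
\]
\end{definition}

\noindent Thus we allow rational algorithms whose denominators have $p$-part
$n^{o(1)}$. Dropping the bound on $c$ gives $\omega(\BQ)$, and requiring $c=0$
gives $\omega(\BZ_{(p)})$. Hence
\[
\omega(\BQ)\le\omega^{(p)}(\BQ)\le\omega(\BZ_{(p)}).
\]

\begin{theorem}\label{thm:local}
For every prime $p$,
\[
\omega(\BZ_{(p)})=\max\big\{\omega(\BF_p),\ \omega^{(p)}(\BQ)\big\}.
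\]
Moreover, $\omega(\BZ)=\sup_p\omega(\BZ_{(p)})$.
\end{theorem}
\begin{proof}
In both statements, the inequality $\ge$ is clear.

For the first statement, let $\tau$ exceed the maximum and let $\epsilon>0$.
Choose $d$ with $\rk_{\BF_p}(M_d)\le d^\tau$. Lifting a decomposition, we
write $M_d=S+pE$ over $\BZ_{(p)}$, where $S$ has rank $r\le d^\tau$. Let $e$
be the rank of $E$. Choose $0<y<1$, and then $\eta>0$, such that
\[
r+ey\le d^{\tau+\epsilon}\qquad\text{and}\qquad
y^{-\eta\log_pd}<d^{\epsilon}.
\]
Take $n$ and $c$ as in Definition~\ref{def:denominators} for this $\eta$. For
large $t$, put $L=\lfloor t\log_dn\rfloor$ and $C=ct+1$. Then
$(p^cM_n)^{\otimes t}\ge p^CM_d^{\otimes L}$. It follows that
\[
\rho:=\rk_{\BZ_{(p)}}(p^CM_d^{\otimes L})\le n^{t\tau}\le d^{(L+1)\tau}.
\]
We also have $C\le\eta t\log_pn+1\le\eta(L+1)\log_pd+1$. Therefore
\[
\limsup_{t\to\infty}\,(\rho y^{-C})^{1/L}\le d^\tau y^{-\eta\log_pd}
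<d^{\tau+\epsilon}.
\]
By Lemma~\ref{lem:patch}, $\ark_{\BZ_{(p)}}(M_d)\le d^{\tau+\epsilon}$, that
is, $\omega(\BZ_{(p)})\le\tau+\epsilon$. This proves the first statement.

For the second, let $\tau$ exceed the supremum. Clearing denominators, we find
for each $p$ an integer $N_p\ge1$ and an integer $D_p$ prime to $p$ with
\[
\rk_\BZ(D_pM_2^{\otimes N_p})\le2^{\tau N_p}.
\]
The $D_p$ generate the unit ideal of $\BZ$, and so do finitely many of them,
say those for $p_1,\dots,p_s$. Let $N$ be a common multiple of
$N_{p_1},\dots,N_{p_s}$. The integers $D_{p_i}^{N/N_{p_i}}$ still generate the
unit ideal. Hence $M_2^{\otimes N}$ is an integral linear combination of $s$
tensors of rank at most $2^{\tau N}$. Since $s$ does not depend on $N$, we
conclude that $\omega(\BZ)\le\tau$.
\end{proof}

\begin{corollary}\label{cor:equiv}
Let $\omega^*$ be the supremum of $\omega(F)$ over all fields $F$. The
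following are equivalent:
\begin{enumerate}
\item $\omega(\BZ)=\omega^*$;
\item $\omega^{(p)}(\BQ)\le\omega^*$ for every prime $p$.
\end{enumerate}
\end{corollary}
\begin{proof}
We always have $\omega(\BF_p)\le\omega^*\le\omega(\BZ)$. Now apply
Theorem~\ref{thm:local}.
\end{proof}

By taking tensor powers, we may assume that a rational algorithm has
denominators polynomial in $n$. We do not know how to reduce them to
$n^{o(1)}$. By Corollary~\ref{cor:equiv}, a positive answer to the next
question would complete the solution of Problem~\ref{prob:Z}.

\begin{question}
Is $\omega^{(p)}(\BQ)=\omega(\BQ)$ for every prime $p$?
\end{question}

\end{document}
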